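# A short proof of the homogenized Maz'ya–Shaposhnikova formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braides, Picerni and Schiavoni Piazza computed the weak Γ-limit of Gagliardo energies with a periodic coefficient when the period and the fractional exponent vanish together. We give a short, self-contained proof of their theorem for every $1<p<\infty$. Two changes of variables turn the energy, away from the diagonal, into the integral of a fixed convex functional against a fixed measure. The lower bound then follows from Fatou's lemma and the upper bound from dominated convergence. The proof also identifies the two-scale limit of the energies.

## 1. The theorem and what is new

Let $d\ge1$, $1<p<\infty$ and $Q=(0,1)^d$. Let $\mathbb S$ be the unit sphere of $\mathbb R^d$, with surface measure $d\theta$ of total mass $\sigma$. Let $a:\mathbb R^d\times\mathbb R^d\to[\alpha,\beta]$, where $0<\alpha\le\beta<\infty$, be a Borel function that is $\mathbb Z^d$-periodic in each variable. Let $s=s(\varepsilon)\in(0,1)$ satisfy

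$$
s\to0,\qquad \varepsilon^{-sp}\to\lambda\in[1,\infty]\qquad\text{as }\varepsilon\to0 .
$$

For $u\in L^p(\mathbb R^d)$ set

$$
F_\varepsilon(u)=s\int_{\mathbb R^d}\int_{\mathbb R^d}a\Big(\frac x\varepsilon,\frac y\varepsilon\Big)\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,dx\,dy\in[0,\infty].
$$

For $f,g\in L^p(Q)$, with the convention $\infty\cdot0=0$, define

$$
\Phi(f,g)=\int_Q\int_Q a(\xi,\eta)\,|f(\xi)-g(\eta)|^p\,d\xi\,d\eta ,
$$

$$
A_\lambda(f)=\Phi(f,0)+\Phi(0,f)+(\lambda-1)\Phi(f,f),
\qquad
a_\lambda=\min\Big\{A_\lambda(f):\int_Qf=1\Big\}.
$$

For $\lambda<\infty$ the minimum is attained, because $A_\lambda$ is convex and continuous and $A_\lambda(f)\ge2\alpha\|f\|_p^p$. Writing $f=1+\varphi$ gives the cell formula of [5]. For $\lambda=\infty$ the only competitor of finite energy is $f\equiv1$, so $a_\infty=2\int_Q\int_Qa$.

**Theorem 1** (Braides, Picerni and Schiavoni Piazza [5]). *The functionals $F_\varepsilon$ Γ-converge to $\frac\sigma p\,a_\lambda\|\cdot\|_p^p$, sequentially in the weak topology of $L^p(\mathbb R^d)$. That is, for every $u\in L^p(\mathbb R^d)$:*

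*(i) if $u_\varepsilon\rightharpoonup u$, then $\liminf_{\varepsilon\to0}F_\varepsilon(u_\varepsilon)\ge\frac\sigma p\,a_\lambda\|u\|_p^p$;*

*(ii) there exist $u_\varepsilon\rightharpoonup u$ with $F_\varepsilon(u_\varepsilon)\to\frac\sigma p\,a_\lambda\|u\|_p^p$.*

### Previous results

For $a\equiv1$, the pointwise limit is due to Maz'ya and Shaposhnikova [11]. The Γ-limit, for $p=2$ and functions vanishing outside a bounded domain, is due to Crismale, De Luca, Kubin, Ninno and Ponsiglione [9].

Theorem 1 is proved in [5] for $p=2$, and the changes for other $p$ are outlined there. To my knowledge this is the only previous proof; the later accounts [4, 6] quote the theorem from [5].

The proof in [5] uses four preliminary estimates on double integrals, two of which are quantitative Riemann–Lebesgue lemmas for singular kernels. Its lower bound combines truncation, a Fonseca–Müller blow-up, a modification in a boundary layer, and a periodization by averaging translates. It needs a separate argument when $\lambda=\infty$. Its upper bound splits the interactions into four regions.

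The opposite limit $s\to1$ is treated by blow-up in [7]. For a different class of kernels it is treated by mollification and duality in [10]. Neither paper concerns $s\to0$.

### What is new

The contribution of this note is the proof. It rests on one lemma, which consists of two changes of variables. It uses no blow-up, truncation, periodization or Riemann–Lebesgue lemma. All $p$ are treated together, and the lower bound is the same for finite and infinite $\lambda$.

The argument proves a stronger statement, Theorem 2 below, which gives the limit energy of every microscopic profile rather than only the optimal one.

Apart from basic integration theory, we use four textbook facts about $L^p$:

- bounded sequences have weakly convergent subsequences;
- continuous convex functionals are weakly lower semicontinuous;
- translations are continuous;
- smooth compactly supported functions are dense.

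The first change of variables is periodic unfolding [2, 8], a form of two-scale convergence [1, 14]. We prove the few properties of it that we need. Two-scale methods have been applied to other double integrals in [3, 12], and the format of Theorem 2 follows the two-scale Γ-convergence of [13]. The second change of variables is $t=|x-y|^{-sp}$. It makes rigorous the heuristic in [5, §2] that distances above $1$, and distances between $\varepsilon$ and $1$, carry kernel masses in the ratio $1:(\lambda-1)$.

## 2. The two-scale statement

For $x\in\mathbb R^d$ and $\xi\in Q$ write $x_\xi=\varepsilon\lfloor x/\varepsilon\rfloor+\varepsilon\xi$, with the integer part taken componentwise. Then $|x_\xi-x|\le\sqrt d\,\varepsilon$ and $x_\xi/\varepsilon\equiv\xi$ modulo $\mathbb Z^d$. For every nonnegative or integrable $g$,

$$
\int_{\mathbb R^d}\int_Q g(x_\xi)\,d\xi\,dx=\int_{\mathbb R^d}g(x)\,dx, \tag{1}
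$$

because the inner integral is the mean of $g$ over the $\varepsilon$-cell containing $x$. Hence the *unfolding*

$$
T_\varepsilon u(x,\xi)=u(x_\xi)
$$

is an isometry from $L^p(\mathbb R^d)$ into $X=L^p(\mathbb R^d\times Q)$. We write $\|\cdot\|$ for the norm of $X$. Along any sequence $\varepsilon\to0$,

$$
T_\varepsilon u_\varepsilon\rightharpoonup U\ \text{ in }X
\quad\Longrightarrow\quad
u_\varepsilon\rightharpoonup\int_QU(\cdot,\xi)\,d\xi\ \text{ in }L^p(\mathbb R^d). \tag{2}
$$

Indeed, $(u_\varepsilon)$ is then bounded, so it suffices to test with $\psi\in C_c^\infty(\mathbb R^d)$. By (1), $\int u_\varepsilon\psi=\iint T_\varepsilon u_\varepsilon\,T_\varepsilon\psi$. This tends to $\iint U\psi$, since $T_\varepsilon\psi\to\psi$ uniformly, with supports in a fixed bounded set.

For $U,V\in X$ write $U(x)=U(x,\cdot)\in L^p(Q)$ and $\tau_hU(x)=U(x+h)$, and set

$$
E(U,V)=\int_{\mathbb R^d}\Phi\big(U(x),V(x)\big)\,dx .
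$$

The function $E^{1/p}$ is a seminorm on $X\times X$, bounded by $\beta^{1/p}(\|U\|+\|V\|)$. So $E$ is continuous and convex, and therefore weakly lower semicontinuous. Define

$$
\mathcal F_\lambda(U)=\frac\sigma p\int_{\mathbb R^d}A_\lambda\big(U(x)\big)\,dx
=\frac\sigma p\Big[E(U,0)+E(0,U)+(\lambda-1)E(U,U)\Big].
$$

**Theorem 2.** *Let $U\in X$.*

*(a) If $\varepsilon_n\to0$ and $T_{\varepsilon_n}u_n\rightharpoonup U$ in $X$, then $\liminf_nF_{\varepsilon_n}(u_n)\ge\mathcal F_\lambda(U)$.*

*(b) If $\mathcal F_\lambda(U)<\infty$, there exist $u_\varepsilon\in C_c^\infty(\mathbb R^d)$ with $T_\varepsilon u_\varepsilon\to U$ strongly in $X$ and $F_\varepsilon(u_\varepsilon)\to\mathcal F_\lambda(U)$.*

**Proof of Theorem 1 from Theorem 2.** (i) Take a sequence $\varepsilon_n\to0$ realizing the lower limit. The sequence $T_{\varepsilon_n}u_{\varepsilon_n}$ is bounded, so a subsequence converges weakly to some $U$. By (2), $\int_QU(\cdot,\xi)\,d\xi=u$. Since $A_\lambda$ is nonnegative and $p$-homogeneous, $A_\lambda(U(x))\ge a_\lambda|u(x)|^p$ for a.e. $x$. Now apply (a).

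(ii) Let $f_\lambda$ attain the minimum $a_\lambda$, and put $U(x,\xi)=u(x)f_\lambda(\xi)$. Then $\mathcal F_\lambda(U)=\frac\sigma p\,a_\lambda\|u\|_p^p$. Apply (b) and (2). ∎

## 3. The change of variables

For $t>0$ and $\theta\in\mathbb S$ put

$$
h_\varepsilon=h_\varepsilon(t,\theta)=t^{-1/(sp)}\,\theta .
$$

Polar coordinates and the substitution $t=|h|^{-sp}$ give, for $g\ge0$ and $r>0$,

$$
s\int_{|h|>r}\frac{g(h)}{|h|^{d+sp}}\,dh=\frac1p\int_0^{r^{-sp}}\!\!\int_{\mathbb S}g(h_\varepsilon)\,d\theta\,dt . \tag{3}
$$

Since $s\to0$, for fixed $(t,\theta)$ we have

$$
h_\varepsilon\to0\quad\text{if }t>1,\qquad\qquad |h_\varepsilon|\to\infty\quad\text{if }t<1. \tag{4}
$$

In the limit, the range $1<t<\lambda$ will produce the term $(\lambda-1)E(U,U)$, and the range $0<t<1$ will produce $E(U,0)+E(0,U)$.

**Lemma 3.** *Let $r=r(\varepsilon)$ satisfy $r/\varepsilon\to\infty$. For small $\varepsilon$ and all $u\in L^p(\mathbb R^d)$,*

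$$
F_\varepsilon(u)=\frac{1+o(1)}p\int_0^{r^{-sp}}\!\!\int_{\mathbb S}E\big(T_\varepsilon u,\tau_{h_\varepsilon}T_\varepsilon u\big)\,d\theta\,dt+R_\varepsilon(u), \tag{5}
$$

*where $o(1)$ is uniform in $u$ and $R_\varepsilon(u)\in[0,\infty]$. If $u\in C_c^\infty(\mathbb R^d)$, then, with $C=C(d,p,\beta)$,*

$$
R_\varepsilon(u)\le C\,s\,r^{p-sp}\,\|\nabla u\|_p^p . \tag{6}
$$

**Proof.** Let $U=T_\varepsilon u$. Applying (1) in $x$ and in $y$, and using the periodicity of $a$, we get

$$
F_\varepsilon(u)=s\iint_{\mathbb R^d\times\mathbb R^d}\iint_{Q\times Q}a(\xi,\eta)\,\frac{|U(x,\xi)-U(y,\eta)|^p}{|x_\xi-y_\eta|^{d+sp}}\,d\xi\,d\eta\,dx\,dy .
$$

The distances $|x_\xi-y_\eta|$ and $|x-y|$ differ by at most $2\sqrt d\,\varepsilon=o(r)$.

On $\{|x-y|>r\}$ the denominator is therefore $(1+o(1))\,|x-y|^{d+sp}$, uniformly. With $y=x+h$, this region contributes

$$
(1+o(1))\,s\int_{|h|>r}\frac{E(U,\tau_hU)}{|h|^{d+sp}}\,dh .
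$$

By (3), this is the first term in (5).

Let $R_\varepsilon(u)$ be the contribution of $\{|x-y|\le r\}$. For small $\varepsilon$ this region lies in $\{|x_\xi-y_\eta|\le2r\}$. Enlarging it to that set and using (1) backwards gives

$$
R_\varepsilon(u)\le\beta s\int_{|h|\le2r}\frac{\|u(\cdot+h)-u\|_p^p}{|h|^{d+sp}}\,dh .
$$

For $u\in C_c^\infty(\mathbb R^d)$ we have $\|u(\cdot+h)-u\|_p\le|h|\,\|\nabla u\|_p$. The right-hand side is then at most $\frac{\beta\sigma s}{p(1-s)}(2r)^{p-sp}\|\nabla u\|_p^p$, which gives (6) once $s\le\frac12$. ∎

## 4. The lower bound: proof of Theorem 2(a)

Write $s_n=s(\varepsilon_n)$, $h_n=h_{\varepsilon_n}(t,\theta)$ and $U_n=T_{\varepsilon_n}u_n$. The sequence $U_n$ converges weakly to $U$, so it is bounded. Passing to a subsequence, we may assume that the lower limit in (a) is a limit and that $\sum_ns_n<\infty$. We bound the integrand of (5) from below, pointwise in $(t,\theta)$.

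**The range $t>1$.** Here $h_n\to0$. For every $\Psi\in L^{p'}(\mathbb R^d\times Q)$, continuity of translations gives

$$
\langle\tau_{h_n}U_n,\Psi\rangle=\langle U_n,\tau_{-h_n}\Psi\rangle\to\langle U,\Psi\rangle .
$$

So $\tau_{h_n}U_n\rightharpoonup U$, and by lower semicontinuity

$$
\liminf_nE(U_n,\tau_{h_n}U_n)\ge E(U,U). \tag{7}
$$

**The range $t<1$.** Fix a ball $B\subset\mathbb R^d$, and let $\chi$ be the indicator function of $B\times Q$. By (3) with $r=1$ and Fubini's theorem, for either sign,

$$
\frac1p\int_0^1\!\!\int_{\mathbb S}\|\chi\,\tau_{\pm h_n}U_n\|^p\,d\theta\,dt
\le s_n\int_{\mathbb R^d}\|\chi\,\tau_{\pm h}U_n\|^p\,dh
=s_n\,|B|\,\|U_n\|^p .
$$

The right-hand side is summable in $n$. Hence $\chi\,\tau_{\pm h_n}U_n\to0$ in $X$ for a.e. $(t,\theta)\in(0,1)\times\mathbb S$.

Fix such a pair $(t,\theta)$. Since $|h_n|\to\infty$, the balls $B$ and $B-h_n$ are disjoint for large $n$. Keep only these two balls in the integral defining $E$, and translate the second back to $B$:

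$$
E(U_n,\tau_{h_n}U_n)\ge E(\chi U_n,\ \chi\,\tau_{h_n}U_n)+E(\chi\,\tau_{-h_n}U_n,\ \chi U_n).
$$

By lower semicontinuity,

$$
\liminf_nE(U_n,\tau_{h_n}U_n)\ge E(\chi U,0)+E(0,\chi U). \tag{8}
$$

**Conclusion.** Use (5) with $r=\varepsilon|\log s|$ and discard $R_\varepsilon\ge0$. Since $|\log s|^{-sp}\to1$, we have $r^{-sp}\to\lambda$. Thus every $t\in(0,\lambda)$ eventually lies in the interval of integration. Fatou's lemma, together with (7) and (8), gives

$$
\liminf_nF_{\varepsilon_n}(u_n)\ge\frac\sigma p\Big[E(\chi U,0)+E(0,\chi U)+(\lambda-1)E(U,U)\Big],
$$

whether $\lambda$ is finite or infinite. Letting $B$ increase to $\mathbb R^d$ proves (a). ∎

## 5. The upper bound: proof of Theorem 2(b)

**Smooth profiles.** We first take $U$ in a class $\mathcal D$ of smooth functions, with an associated length $\ell$.

- If $\lambda<\infty$, let $\mathcal D=C_c^\infty(\mathbb R^d\times Q)$, with its elements extended periodically in $\xi$. Put $\ell=\varepsilon$ and $\mu=\lambda$.
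- If $\lambda=\infty$, let $\mathcal D=C_c^\infty(\mathbb R^d)$, with its elements regarded as independent of $\xi$, so that $E(U,U)=0$. Put $\ell=1$ and $\mu=1$.

In both cases $\ell^{-sp}\to\mu<\infty$ and $\mathcal F_\lambda=\mathcal F_\mu$ on $\mathcal D$.

For $U\in\mathcal D$ set $u_\varepsilon(x)=U(x,x/\varepsilon)$. Then $u_\varepsilon\in C_c^\infty(\mathbb R^d)$ and $\|\nabla u_\varepsilon\|_p=O(1/\ell)$. The unfolded functions

$$
U_\varepsilon(x,\xi):=T_\varepsilon u_\varepsilon(x,\xi)=U(x_\xi,\xi)
$$

converge uniformly to $U$ and, for $\varepsilon\le1$, have supports in a fixed bounded set. So $U_\varepsilon\to U$ in $X$.

Use (5) with $r=\ell|\log s|$, for which $r/\varepsilon\to\infty$ and $r^{-sp}\to\mu$. By (6),

$$
R_\varepsilon(u_\varepsilon)=O\big(s\,|\log s|^p\big)\to0 .
$$

The integrand $E(U_\varepsilon,\tau_{h_\varepsilon}U_\varepsilon)$ is at most $2^p\beta\|U_\varepsilon\|^p$, so it is uniformly bounded. Its pointwise limit follows from (4) and the continuity of $E$:

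- If $t>1$, then $\tau_{h_\varepsilon}U_\varepsilon\to U$ in $X$, so the integrand tends to $E(U,U)$.
- If $t<1$, then $U_\varepsilon$ and $\tau_{h_\varepsilon}U_\varepsilon$ eventually have disjoint supports in $x$. The integrand then equals $E(U_\varepsilon,0)+E(0,U_\varepsilon)$, which tends to $E(U,0)+E(0,U)$.

Since $\mu<\infty$, dominated convergence gives $F_\varepsilon(u_\varepsilon)\to\mathcal F_\mu(U)=\mathcal F_\lambda(U)$.

**General profiles.** Let $\mathcal F_\lambda(U)<\infty$. If $\lambda=\infty$, this forces $E(U,U)=0$, so $U$ is independent of $\xi$ because $a>0$. In both cases, therefore, $\mathcal F_\lambda(U)=\mathcal F_\mu(U)$ and there are $U^j\in\mathcal D$ with $U^j\to U$ in $X$. As $\mathcal F_\mu$ is continuous, $\mathcal F_\lambda(U^j)\to\mathcal F_\lambda(U)$.

Let $u^j_\varepsilon$ be the functions just constructed for $U^j$. Choose $\varepsilon_j$ strictly decreasing to $0$ such that

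$$
\|T_\varepsilon u^j_\varepsilon-U^j\|+\big|F_\varepsilon(u^j_\varepsilon)-\mathcal F_\lambda(U^j)\big|\le\frac1j\qquad\text{for all }\varepsilon\le\varepsilon_j .
$$

Setting $u_\varepsilon=u^j_\varepsilon$ for $\varepsilon_{j+1}<\varepsilon\le\varepsilon_j$ proves (b). This completes the proof of Theorems 2 and 1. ∎

**Remark.** Theorem 2 also determines the microstructure of every recovery sequence: if $u_\varepsilon$ is as in Theorem 1(ii), then $T_\varepsilon u_\varepsilon\rightharpoonup u(x)f_\lambda(\xi)$. Indeed, by (a) and (2), every weak subsequential limit of $T_\varepsilon u_\varepsilon$ minimizes $\mathcal F_\lambda$ on the affine set $\{U:\int_QU(\cdot,\xi)\,d\xi=u\}$. This minimizer is unique, because $U\mapsto E(U,0)$ is strictly convex and the other terms are convex.
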